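\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{lemmalet}[theoremlet]{Lemma}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remarklet}[theoremlet]{Remark}

\begin{document}

\title[Convexity radius and lower curvature bounds]{Convexity Radius, Injectivity Radius, and Intermediate Ricci Curvature}
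\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20}
\keywords{Convexity radius, injectivity radius, intermediate Ricci curvature, Hessian comparison}

\begin{abstract}
Berger raised the question of how far the convexity radius of a Riemannian manifold can fall below half of its injectivity radius. Dibble showed that without curvature hypotheses the ratio can be arbitrarily small. We answer the question under each lower curvature bound from sectional to Ricci, with the best constants.

If a complete $n$--manifold has $\Ric_k\geq 0$, where $k=1$ or $k\leq n-2$, then $\conv\geq \inj/4k$. The constant is optimal for every such $n$ and $k$, as are its analogs for positive and negative lower bounds.

For Ricci curvature there is no such estimate when $n\geq 3$. When $n\geq 4$, the sphere even has metrics whose Ricci curvatures tend uniformly to $n-1$, whose injectivity radii tend to $\pi$, and whose convexity radii tend to $0$.
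\end{abstract}

\maketitle

A subset of a complete Riemannian manifold $M$ is \emph{strongly convex} if any two of its points are joined by a unique minimal geodesic of $M$, and this geodesic stays in the subset. The \emph{convexity radius}, $\conv M$, is the supremum of the $R$ for which all open balls of radius less than $R$ are strongly convex. Following \cite{Wu} and \cite{Shen}, the notation $\Ric_k\geq k\kappa$ means that for each unit vector $v$, the operator $R(\cdot,v)v$ has trace at least $k\kappa$ on every $k$--plane orthogonal to $v$. Thus $k=1$ is a bound on sectional curvature, and $k=\dim M-1$ is a bound on Ricci curvature. We show that every bound in this scale that is stronger than the Ricci bound lets the injectivity radius control the convexity radius.

\begin{theoremlet}\label{main}
Let $M$ be a complete Riemannian $n$--manifold with $\Ric_k\geq k\kappa$, where $n\geq 2$ and either $k=1$ or $k\leq n-2$. If $\inj M\geq c>0$, then $\conv M\geq\rho$, where $\rho=\rho(k,\kappa,c)\in(0,c/2]$ is given by
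\[
\begin{cases}
\cot\rho=2k\cot(c/2)&\text{if }\kappa=1,\\
\rho=c/4k&\text{if }\kappa=0,\\
\coth\rho=2k\coth(c/2)&\text{if }\kappa=-1.
\end{cases}
\]
\end{theoremlet}

No upper curvature bound is assumed, and $\rho$ does not depend on the dimension. It is also the best possible constant in each dimension.

\begin{theoremlet}\label{sharp}
Let $n$, $k$, and $\kappa$ be as in Theorem \ref{main}, and let $0<c<\infty$, with $c<\pi$ if $\kappa=1$. For every $r>\rho(k,\kappa,c)$ there is a closed $n$--manifold $M$ with
\[
\Ric_k>k\kappa,\qquad \inj M\geq c,\qquad \conv M\leq r.
\]
If $\kappa\geq0$, then $M$ can be taken diffeomorphic to $S^n$.
\end{theoremlet}

For instance, the infimum of $\conv/\inj$ over the positively curved metrics on $S^n$ is exactly $\frac14$, for every $n\geq 2$.

The one case that Theorem \ref{main} omits is $k=n-1\geq 2$. There the optimal constant drops to zero, and for $n\geq 4$ an upper Ricci bound does not help.

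\begin{theoremlet}\label{ricci}
For $n\geq 3$ and $\varepsilon>0$, there is a metric on $S^n$ with
\[
\Ric\geq n-1,\qquad \inj\geq\pi-\varepsilon,\qquad \conv\leq\varepsilon .
\]
If $n\geq4$, the metric can be chosen so that also $\Ric\leq n-1+\varepsilon$.
\end{theoremlet}

The restriction $n\geq 4$ is necessary, since in dimension $3$ a two-sided bound on Ricci curvature bounds the sectional curvature.

Theorem \ref{main} allows $c=\infty$. Gulliver \cite{Gul} found manifolds without conjugate points whose universal covers contain nonconvex balls. The next statement limits how small these balls can be.

\begin{corollarylet}\label{noconj}
If $M$ is complete and simply connected, has no conjugate points, and has sectional curvature $\geq-1$, then all balls of radius less than $\frac12\log 3$ are strongly convex.
\end{corollarylet}

The classical lower bound for the convexity radius goes back to Whitehead and uses an \emph{upper} curvature bound: if $\sec\leq K$ with $K>0$, then $\conv M\geq\frac12\min\{\inj M,\pi/\sqrt K\}$ (see \cite[Chapter 5]{CE}). In the other direction, $\conv M\leq\frac12\inj M$, and Berger \cite{Ber} drew attention to the lack of examples in which this is strict. Dibble \cite{Dib} used Gulliver's method to show that the ratio $\conv/\inj$ has infimum zero among the closed manifolds of any fixed dimension $\geq2$. Theorems \ref{main}, \ref{sharp}, and \ref{ricci} determine which of the bounds $\Ric_k\geq k\kappa$ prevent this, and exactly how small the ratio can then be.

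Theorem \ref{ricci} should be set against the regularity that lower bounds on Ricci curvature and injectivity radius do provide. Anderson and Cheeger \cite{AC} obtained $C^\alpha$ control of the metric from them. Brocks \cite{Bro} bounded the mean curvature of small geodesic spheres from below, and Dai and Wei \cite{DW} used his estimates to prove a comparison theorem of Toponogov type. Theorem \ref{ricci} shows that the individual principal curvatures of these spheres escape control, even when the Ricci curvature is almost constant.

Theorem \ref{main} rests on a two-sided Hessian comparison. Write $\ct_\kappa r$ for $\cot r$, $1/r$, or $\coth r$, according as $\kappa=1$, $0$, or $-1$.

\begin{lemmalet}[Two-Sided Comparison]\label{hess}
Let $M$ be a complete $n$--manifold with $\Ric_k\geq k\kappa$, and let $\gamma:\mathbb R\to M$ be a unit speed geodesic on which no two conjugate points are less than $c$ apart. For $0<r<c/2$, define $S$ on $\gamma'(r)^\perp$ by $S(J(r))=J'(r)$, where $J$ ranges over the normal Jacobi fields with $J(0)=0$.

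\smallskip
\noindent 1. For every $k$--plane $W\subset\gamma'(r)^\perp$,
\[
k\ct_\kappa r-2k\ct_\kappa\tfrac c2\;\leq\;\tr_WS\;\leq\;k\ct_\kappa r.
\]
\noindent 2. If $k=1$ or $k\leq n-2$, then every eigenvalue $\lambda$ of $S$ satisfies
\[
\ct_\kappa r-2k\ct_\kappa\tfrac c2\;\leq\;\lambda\;\leq\;\ct_\kappa r+2(k-1)\ct_\kappa\tfrac c2.
\]
\end{lemmalet}

The upper bound in Part 1 is standard (\cite{Wu}, \cite{Shen}). Guijarro and Wilhelm (\cite{GW1}, \cite{GW2}) apply such trace comparisons in both directions along a geodesic to relate shape operators to focal points, and we use this device too. By itself it gives a lower bound for $\tr_WS$ that is negative. To obtain a positive one, we apply it to the sphere of radius $c/2$ through $\gamma(r)$ and then slide the center of the sphere along $\gamma$. The curvature bound forces $\tr_WS$ to increase at a definite rate as the center approaches $\gamma(r)$.

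The paper has two parts, preceded by a list of conventions. Part 1 consists of Sections \ref{sec:riccati}--\ref{sec:balls} and proves Lemma \ref{hess}, Theorem \ref{main}, and Corollary \ref{noconj}. Part 2 consists of Sections \ref{sec:impulse}--\ref{sec:examples} and constructs the metrics of Theorems \ref{sharp} and \ref{ricci}.

\begin{remarklet}
For $k=n-1$, Part 1 of Lemma \ref{hess} is a mean curvature estimate of the kind proved in \cite{Bro}. We claim no novelty for that case, nor for the mere existence of some positive lower bound in Theorem \ref{main} when $k=1$. The contributions here are the range $2\leq k\leq n-2$, the determination of the optimal constants, and the examples with almost constant Ricci curvature.
\end{remarklet}

\section*{Notations and Conventions}

Geodesics have unit speed, and $m=n-1$. For any real $\kappa$, let $\sn_\kappa$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and set $\ct_\kappa=\sn_\kappa'/\sn_\kappa$. Then
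\[
\ct_\kappa'=-\ct_\kappa^2-\kappa=-\frac1{\sn_\kappa^2}.
\]
For $\kappa\leq0$, the value $\ct_\kappa\infty$ is the limit at infinity. We drop the subscript when $\kappa$ is fixed.

If $S$ is a symmetric operator and $W$ is a subspace with orthonormal basis $w_1,\dots,w_k$, then $\tr_WS=\sum_i\langle Sw_i,w_i\rangle$.

Along a geodesic $\gamma$ we use a parallel orthonormal frame to identify each $\gamma'(t)^\perp$ with $\mathbb R^m$. The Jacobi equation becomes $J''+R(t)J=0$, where $R(t)$ is the symmetric matrix of $R(\cdot,\gamma')\gamma'$.

We use two classical facts (see \cite[Chapters 1 and 5]{CE}). On a geodesic segment without conjugate points, the index form is positive definite on the normal fields that vanish at both ends. By Klingenberg's lemma, the injectivity radius of a closed manifold is the smaller of its conjugate radius and half the length of its shortest closed geodesic.

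\part*{Part 1: Bounding the Convexity Radius}

In Section \ref{sec:riccati} we study how the shape operator of a geodesic sphere depends on the center. Section \ref{sec:two} deduces Lemma \ref{hess}, and Section \ref{sec:balls} passes from shape operators to the convexity of balls.

\section{Moving the center of a geodesic sphere}\label{sec:riccati}

Throughout this section, $M$, $\gamma$, and $c$ are as in Lemma \ref{hess}. For $a\in\mathbb R$, let $J_a$ be the matrix solution of the Jacobi equation with $J_a(a)=0$ and $J_a'(a)=\id$. For $0<|t-a|<c$, the matrix $J_a(t)$ is invertible, and
\[
S_a(t)=J_a'(t)J_a(t)^{-1}
\]
is symmetric and solves $S_a'+S_a^2+R=0$. Primes always denote derivatives in $t$.

\subsection{Monotonicity}
The following two standard properties do not involve the curvature bound.

\begin{lemma}\label{mono}
Let $w\in\mathbb R^m$.

\noindent 1. If $0<t-a<c$, then $\frac{\partial}{\partial a}\langle S_a(t)w,w\rangle=|J_a(t)^{-1}w|^2$.

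\noindent 2. If $a<t<b$ and $b-a<c$, then $\langle S_a(t)w,w\rangle\geq\langle S_b(t)w,w\rangle$.
\end{lemma}

\begin{proof}
Set $C=-\partial J_a/\partial a$. It solves the Jacobi equation. Differentiating the initial conditions of $J_a$ in $a$ gives $C(a)=\id$ and $C'(a)=0$. So the Wronskian $(J_a')^TC-J_a^TC'$, which is constant in $t$, equals $\id$. Since $S_a=S_a^T=(J_a^{-1})^T(J_a')^T$,
\begin{align*}
\frac{\partial S_a}{\partial a}&=(S_aC-C')J_a^{-1}\\
&=(J_a^{-1})^T\big((J_a')^TC-J_a^TC'\big)J_a^{-1}=(J_a^{-1})^TJ_a^{-1}.
\end{align*}
This is Part 1.

For Part 2, take the continuous field on $[a,b]$ that vanishes at the ends, equals $w$ at $t$, and is Jacobi on $[a,t]$ and on $[t,b]$. Its index form is $\langle(S_a(t)-S_b(t))w,w\rangle$. This is nonnegative because $\gamma|_{[a,b]}$ has no conjugate points.
\end{proof}

\subsection{Comparison on $k$--planes}
The curvature bound controls both the trace of $S_a$ and the rate in Part 1 of Lemma \ref{mono}.

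\begin{lemma}\label{trace}
If $\kappa=1$, then $c\leq\pi$. Let $0<t-a<c$, and let $W\subset\mathbb R^m$ be a $k$--plane with orthonormal basis $w_1,\dots,w_k$. Then
\begin{align}
\tr_WS_a(t)&\leq k\ct(t-a),\label{upper}\\
\sum_{i=1}^k|J_a(t)^{-1}w_i|^2&\geq\frac{k}{\sn^2(t-a)}.\label{rate}
\end{align}
\end{lemma}

\begin{proof}
We may take $a=0$. Keep $W$ fixed and set $f=\frac1k\tr_WS_0$. Since
\[
\tr_WS_0^2=\sum_i|S_0w_i|^2\geq\sum_i\langle S_0w_i,w_i\rangle^2\geq kf^2,
\]
we have $f'+f^2+\kappa\leq0$. Hence, as long as $\sn>0$,
\[
\big(\sn^2\,(f-\ct)\big)'\leq-\sn^2\,(f-\ct)^2\leq0.
\]
Also $\sn^2(f-\ct)\to0$ as $t\to0^+$, so $f\leq\ct$. When $\kappa=1$ this prevents $f$ from being finite at $\pi$, so $c\leq\pi$. This proves \eqref{upper}.

Now fix $t$, put $v_i=J_0(t)^{-1}w_i$, and for $0<\tau\leq t$ set
\[
V(\tau)=|J_0(\tau)v_1\wedge\dots\wedge J_0(\tau)v_k|.
\]
The logarithmic derivative of $V$ is the trace of $S_0(\tau)$ on the span of the vectors $J_0(\tau)v_i$. Inequality \eqref{upper} holds for all $k$--planes, so $V/\sn^k$ is nonincreasing. Its limit at $0$ is $|v_1\wedge\dots\wedge v_k|$, and $V(t)=1$. Therefore
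\[
\frac1{\sn^kt}\leq|v_1\wedge\dots\wedge v_k|\leq\prod_i|v_i|\leq\Big(\frac1k\sum_i|v_i|^2\Big)^{k/2},
\]
which is \eqref{rate}.
\end{proof}

\section{Two-sided Hessian comparison}\label{sec:two}

Here we combine Lemmas \ref{mono} and \ref{trace}. The restriction on $k$ enters only in the last step, which is linear algebra.

\begin{proof}[Proof of Lemma \ref{hess}]
Shift the parameter so that $S=S_{-r}(0)$. The upper bound in Part 1 is \eqref{upper}.

Let $r<h<c/2$. Applying \eqref{upper} to the reversed geodesic gives $\tr_WS_h(0)\geq-k\ct h$. By Part 2 of Lemma \ref{mono},
\begin{equation}\label{far}
\tr_WS_{-h}(0)\geq-k\ct h.
\end{equation}
Next we move the center from $\gamma(-h)$ to $\gamma(-r)$. Part 1 of Lemma \ref{mono} and \eqref{rate} give
\begin{equation}\label{slide}
\tr_WS_{-r}(0)-\tr_WS_{-h}(0)\geq\int_r^h\frac{k\,du}{\sn^2u}=k\ct r-k\ct h.
\end{equation}
Adding \eqref{far} and \eqref{slide} and letting $h\to c/2$ proves Part 1.

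For Part 2, let $\nu_1\geq\dots\geq\nu_m$ be the eigenvalues of $(\ct r)\id-S$, and set $\beta=2\ct(c/2)$. By Part 1,
\begin{equation}\label{means}
\text{the mean of any $k$ of the $\nu_i$ lies in }[0,\beta].
\end{equation}
We must show that $\nu_1\leq k\beta$ and $\nu_m\geq-(k-1)\beta$. For $k=1$ this is \eqref{means}, so suppose that $2\leq k\leq m-1$.

The mean of $\nu_2,\dots,\nu_k$ is at least the mean of $\nu_2,\dots,\nu_{k+1}$, which is nonnegative. Thus
\[
\nu_1\leq\nu_1+\dots+\nu_k\leq k\beta.
\]
Likewise, the mean of $\nu_{m-k+1},\dots,\nu_{m-1}$ is at most the mean of $\nu_{m-k},\dots,\nu_{m-1}$, which is at most $\beta$. Thus
\[
\nu_m\geq-(\nu_{m-k+1}+\dots+\nu_{m-1})\geq-(k-1)\beta.\qedhere
\]
\end{proof}

\section{Convexity of balls}\label{sec:balls}

The relation between shape operators of spheres and the convexity radius is well known (cf.\ \cite{CE}, \cite{Dib}). We include the short proofs of the two implications that we use.

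\begin{lemma}\label{balls}
Let $M$ be complete.

\noindent 1. Let $r<\frac12\inj M$. If $\dist_p^2$ has nonnegative Hessian on $B=B(p,r)$, then $B$ is strongly convex.

\noindent 2. Let $r<\inj M$. If a normal Jacobi field along some geodesic $\gamma$ has $J(0)=0$ and $\langle J'(r),J(r)\rangle<0$, then $\conv M\leq r$.
\end{lemma}

\begin{proof}
In Part 1, any $x,y\in B$ are less than $\inj M$ apart. So they are joined by a unique minimal geodesic, which depends continuously on $(x,y)$. The set of pairs whose geodesic lies in $B$ is therefore open in $B\times B$, and it is nonempty. For such a pair, convexity of $\dist_p^2$ keeps the geodesic within distance $\max\{\dist(p,x),\dist(p,y)\}$ of $p$. Hence the set is also closed. As $B\times B$ is connected, Part 1 follows.

In Part 2, let $p=\gamma(0)$, and let $\sigma$ be the geodesic through $\sigma(0)=\gamma(r)$ in the direction of $J(r)$. At $0$, the function $\dist_p\circ\,\sigma$ has zero first derivative and negative second derivative. So for small $\tau>0$, the open ball $B(p,r)$ contains $\sigma(\pm\tau)$ but not their midpoint $\sigma(0)$.
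\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{noconj}]
Since $\inj M\geq c$, Lemma \ref{hess} applies to every geodesic. For $0<r<\rho\leq c/2$, its second part shows that the principal curvatures of all spheres of radius $r$ are at least
\[
\ct r-2k\ct\tfrac c2=\ct r-\ct\rho>0.
\]
So $\dist_p^2$ has positive definite Hessian on $B(p,\rho)$ for every $p$, and Part 1 of Lemma \ref{balls} gives $\conv M\geq\rho$.

The corollary is the case $k=1$, $\kappa=-1$, $c=\infty$, in which $\coth\rho=2$.
\end{proof}

\part*{Part 2: Optimality}

Our examples have constant curvature outside a thin tube around a short geodesic segment. Along the axis of the tube we place two impulses of curvature, one directly after the other. The first makes a geodesic sphere nonconvex. The second cancels as much of the first as the curvature bound permits. When the segment is short, the distance between conjugate points depends essentially only on the sum of the two impulses.

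Section \ref{sec:impulse} analyzes the resulting Jacobi equation and the curvature tensors that produce it. Section \ref{sec:tubes} builds the metrics and shows that geodesics off the axis do no worse than the axis itself. We prove Theorems \ref{sharp} and \ref{ricci} in Section \ref{sec:examples}.

\section{Curvature impulses}\label{sec:impulse}

In this section and the next, $\kappa$ is any real number.

\subsection{The scalar equation}
Let $a$ be a smooth function supported in $[-1,1]$, and for $s>0$ put $a_s(t)=s^{-1}a(t/s)$.

\begin{lemma}\label{ode}
Let $0<r<\ell$, with $\ell<\pi/\sqrt\kappa$ if $\kappa>0$. The following hold for all sufficiently small $s$.

\noindent 1. If $\int a<2\ct(\ell/2)$, then for every $\theta\in[0,1]$, any two zeros of a nonzero solution of $y''+(\kappa+\theta a_s)y=0$ are more than $\ell$ apart.

\noindent 2. If $\int_{-1}^0a>\ct r$, then the solution of $y''+(\kappa+a_s)y=0$ with $y(-r)=0$ and $y'(-r)=1$ has $y(0)>0>y'(0)$.
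\end{lemma}

\begin{proof}
Let $u\neq0$ be a continuous, piecewise smooth function supported in an interval of length $\ell$, and set $E(u)=\int (u')^2-\kappa u^2$. By Wirtinger's inequality,
\begin{equation}\label{wirt}
E(u)\geq\eta\int(u')^2,\qquad\text{where }\eta=\min\{1,1-\kappa\ell^2/\pi^2\}>0.
\end{equation}
We also have
\begin{equation}\label{point}
E(u)\geq2\ct(\ell/2)\,u(0)^2.
\end{equation}
This is clear if $u(0)=0$. Otherwise the interval is $[-\ell_1,\ell_2]$ with $\ell_1,\ell_2>0$. For a given value $u(0)$, the form $E$ is minimized by the function that solves $u''+\kappa u=0$ on each side of $0$, and the minimum is $(\ct\ell_1+\ct\ell_2)u(0)^2$. Now \eqref{point} follows from
\[
\ct\ell_1+\ct\ell_2=\frac{\sn\ell}{\sn^2\frac\ell2-\sn^2\frac{\ell_1-\ell_2}2}\geq2\ct\frac\ell2 .
\]

By Cauchy--Schwarz, $|u(t)^2-u(0)^2|\leq2\sqrt{\ell s}\int(u')^2$ for $|t|\leq s$. Set $b=\max\{0,\int a\}$. Under the hypothesis of Part 1, $b<2\ct(\ell/2)$. So \eqref{wirt} and \eqref{point} give, for small $s$ independent of $u$ and $\theta$,
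\[
\theta\int a_su^2\leq\Big(\frac{b}{2\ct(\ell/2)}+\frac{2\sqrt{\ell s}}{\eta}\int|a|\Big)E(u)<E(u).
\]
If a nonzero solution had two zeros at most $\ell$ apart, its restriction to the interval between them, extended by zero, would satisfy $E(u)=\theta\int a_su^2$. This proves Part 1.

In Part 2, $y(t)=\sn(t+r)$ for $t\leq-s$. Since $\int|a_s|$ does not depend on $s$, Gronwall's inequality bounds $|y|+|y'|$ on $[-s,0]$ uniformly. Hence $y=\sn r+O(s)$ on this interval, and
\[
y'(0)=\sn r\,\Big(\ct r-\int_{-1}^0a\Big)+O(s)<0.\qedhere
\]
\end{proof}

\subsection{Diagonal curvature tensors}
Let $e_0,e_1,\dots,e_m$ be the standard basis of $\mathbb R^n=\mathbb R\oplus\mathbb R^m$. We call an algebraic curvature tensor $P$ \emph{diagonal} if
\[
P(u,v,v,u)=\sum_{0\leq a<b\leq m}K_{ab}(u_av_b-u_bv_a)^2
\]
for some numbers $K_{ab}=K_{ba}$. Its \emph{axial curvatures} are $K_{01},\dots,K_{0m}$. Its Ricci tensor is diagonal, with entries $\sum_{b\neq a}K_{ab}$.

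The curvature bound in our examples has to hold in all directions. The next lemma reduces it to a condition on the axial curvatures.

\begin{lemma}\label{alg}
Let $p_1,\dots,p_m$ be real numbers.

\noindent 1. If the sum of any $k$ of them is positive, they are the axial curvatures of a diagonal tensor with $\Ric_k>0$.

\noindent 2. If $n\geq4$ and $\sum_ip_i=0$, they are the axial curvatures of a Ricci flat diagonal tensor.
\end{lemma}

\begin{proof}
For Part 1, take $K_{0i}=p_i$ and $K_{ij}=\Lambda$ for $i,j\geq1$. Write $A=\diag(p_1,\dots,p_m)$, and let a bar denote projection to $\mathbb R^m$. On the compact space of orthonormal frames $(u,v_1,\dots,v_k)$,
\[
\sum_lP(u,v_l,v_l,u)=F+\Lambda G,
\]
where $G=\sum_l|\bar u\wedge\bar v_l|^2\geq0$, and $F$ is continuous and independent of $\Lambda$. It suffices to show that $F>0$ wherever $G=0$, for then any large $\Lambda$ will do.

Suppose that $G=0$. If $\bar u=0$, then $F$ is the trace of $A$ on a $k$--plane, which is positive. If $\bar u\neq0$, then the whole frame lies in the plane spanned by $e_0$ and $\bar u$. This forces $k=1$, so $A$ is positive definite and $F=\langle A\bar u,\bar u\rangle/|\bar u|^2>0$.

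For Part 2, take $K_{0i}=p_i$ and $K_{ij}=-(p_i+p_j)/(m-2)$. Since $\sum_{j\neq i}(p_i+p_j)=(m-2)p_i$, all entries of the Ricci tensor vanish.
\end{proof}

\section{Thin tubes}\label{sec:tubes}

In this section we prescribe the curvature along a short geodesic by means of a logarithmic cutoff. Such cutoffs are a standard way to preserve open curvature conditions; see \cite{BH} for a general treatment. What we need in addition is control of the injectivity radius. It comes from the fact that the cutoff is asymptotically constant along any geodesic that follows the axis. Such a geodesic therefore cannot receive the first impulse without receiving the same fraction of the second.

\begin{proposition}\label{tube}
Let $(N,g)$ be a closed $n$--manifold of constant curvature $\kappa$, let $\alpha:\mathbb R\to N$ be a geodesic, and let $0<4s<\inj N$. Let $P(t)$ be a smooth family of diagonal curvature tensors supported in $[-s,s]$, and let $A(t)$ be the diagonal matrix of its axial curvatures. For small $\delta>0$ there are smooth metrics $g_\delta$ on $N$ with the following properties.

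\smallskip
\noindent 1. $g_\delta=g$ outside the $\delta$--neighborhood of $\alpha([-s,s])$, and $g_\delta\to g$ in $C^1$ as $\delta\to0$. The segment $\alpha|_{[-2s,2s]}$ is a geodesic of $g_\delta$, with Jacobi equation $J''+(\kappa+A(t))J=0$.

\smallskip
\noindent 2. If every $P(t)$ has $\Ric_k\geq0$, then $g_\delta$ has $\Ric_k\geq k\kappa-O(\delta)$. If every $P(t)$ is Ricci flat, then the Ricci curvatures of $g_\delta$ are $(n-1)\kappa+O(\delta)$.

\smallskip
\noindent 3. Let $\ell<\inj N$. Suppose that for every $\theta\in[0,1]$, any two zeros of a nonzero solution of
\begin{equation}\label{limit}
J''+(\kappa+\theta A(t))J=0
\end{equation}
are more than $\ell$ apart. Then $\inj(N,g_\delta)>\ell$ for all small $\delta$.
\end{proposition}

All constants in the proof may depend on $s$ and $P$, but not on $\delta$.

\begin{proof}[Proof of Parts 1 and 2]
Choose a parallel orthonormal frame $E_1,\dots,E_m$ normal to $\alpha$. Let $(x_0,x)=(t,x_1,\dots,x_m)$ be the corresponding Fermi coordinates near $\alpha([-2s,2s])$. With $K_{ab}(t)$ the coefficients of $P(t)$, define the symmetric tensor
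\[
h=-\sum_{0\leq a<b\leq m}K_{ab}(t)\,x_b^2\,dx_a^2 .
\]
Since $b\geq1$ in every term, $h=O(|x|^2)$ and $\partial h=O(|x|)$.

Fix a smooth $\psi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set
\[
\chi_\delta(u)=\psi\big(\delta\log(\delta/u)\big),\qquad g_\delta=g+\chi_\delta(|x|)\,h .
\]
The function $\chi_\delta$ equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies
\begin{equation}\label{cutoff}
|u\chi_\delta'(u)|+|u^2\chi_\delta''(u)|\leq C\delta.
\end{equation}
It follows that
\begin{equation}\label{jets}
\begin{gathered}
|g_\delta-g|\leq C|x|^2,\qquad|\partial(g_\delta-g)|\leq C|x|,\\
\partial^2(g_\delta-g)=\chi_\delta\,\partial^2h+O(\delta).
\end{gathered}
\end{equation}
So $g_\delta\to g$ in $C^1$, and the two metrics have the same $1$--jet along the axis $x=0$. In particular, the axis is still a geodesic and the $E_i$ are still parallel.

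In coordinates, the curvature tensor of a metric has the form
\[
\Rm_{abcd}=\tfrac12\big(\partial_a\partial_cg_{bd}+\partial_b\partial_dg_{ac}-\partial_a\partial_dg_{bc}-\partial_b\partial_cg_{ad}\big)+\Phi_{abcd}(g,\partial g),
\]
with $\Phi$ smooth. The second order part, applied to $h$, equals $P(t)+O(|x|)$, because the terms that differentiate $K_{ab}(t)$ are $O(|x|)$. So on the tube $|x|\leq\delta$,
\begin{equation}\label{curv}
\Rm(g_\delta)=\Rm(g)+\chi_\delta(|x|)P(t)+O(\delta),
\end{equation}
and on the axis the error term vanishes. This completes Part 1. On the tube, the coefficients of $g$ and $g_\delta$ are within $O(\delta^2)$ of the Euclidean ones. Since $\chi_\delta\geq0$, Part 2 also follows from \eqref{curv}.
\end{proof}

\begin{proof}[Proof of Part 3]
Suppose that $\delta_j\to0$ and that each $g_j=g_{\delta_j}$ has injectivity radius at most $\ell$. We pass to subsequences freely. The Christoffel symbols of $g_j$ converge uniformly to those of $g$. So on compact intervals, $g_j$--geodesics subconverge in $C^1$ to $g$--geodesics, and parallel frames along them subconverge uniformly to parallel frames.

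Assume first that $g_j$ has a closed geodesic $\gamma_j$ of length $L_j\leq2\ell$. Let $\gamma_j\to\gamma$ and $L_j\to L$. If $L=0$, then in a chart $0=(\gamma_j(L_j)-\gamma_j(0))/L_j\to\gamma'(0)$, which is absurd. So $\gamma$ is a closed $g$--geodesic of length at most $2\ell<2\inj N$, which is also impossible.

By Klingenberg's lemma, there are therefore $g_j$--geodesics $\gamma_j:[0,\ell]\to N$ on which $0$ is conjugate to some $L_j\leq\ell$. Let $\gamma_j\to\gamma$ and $L_j\to L$. Let $R_j(\tau)$ be the curvature matrix of $\gamma_j$ in a parallel frame. The $R_j$ are uniformly bounded by \eqref{curv}, so $L>0$. We claim that for suitable frames, and for some $\theta\in[0,1]$, $t_0\in\mathbb R$, and choice of sign,
\begin{equation}\label{claim}
R_j(\tau)\longrightarrow\kappa+\theta A(t_0\pm\tau)\quad\text{for almost every }\tau\in[0,\ell].
\end{equation}

Let $I$ be the set of $\tau\in[0,\ell]$ with $\gamma(\tau)\in\alpha([-s,s])$. If $\tau\notin I$, then $R_j(\tau)=\kappa$ for large $j$. So if $I$ has at most one point, \eqref{claim} holds with $\theta=0$.

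Otherwise, since both segments are shorter than $\inj N$, we have $\gamma(\tau)=\alpha(t_0\pm\tau)$, and $I$ is the interval on which $|t_0\pm\tau|\leq s$. Choose the frames so that they converge to $E_1,\dots,E_m$. On $I$, write $\gamma_j=(t_j,z_j)$ in Fermi coordinates, with $z_j(\tau)\in\mathbb R^m$. In view of \eqref{curv}, we only need to show that $\chi_{\delta_j}(|z_j|)$ converges almost everywhere on $I$ to a constant.

The Christoffel symbols of $g_j$ are uniformly bounded. The symbols $\Gamma^i_{00}$ are bounded by $C|x|$: this holds for $g$ because the axis is a geodesic, and then for $g_j$ by \eqref{jets}. So the geodesic equation gives
\begin{equation}\label{linear}
|z_j''|\leq C\big(|z_j|+|z_j'|\big)\quad\text{on }I.
\end{equation}
If $z_j\equiv0$ for infinitely many $j$, take $\theta=1$. If not, set
\[
\mu_j=\max_I\big(|z_j|+|z_j'|\big)>0,\qquad y_j=z_j/\mu_j.
\]
By \eqref{linear}, the $y_j$ are bounded in $C^2$, and by Gronwall's inequality, $|y_j|+|y_j'|$ has a positive lower bound on $I$ independent of $j$. So $y_j\to y$ in $C^1$, where $y$ and $y'$ have no common zero. In particular, $y$ has finitely many zeros. At every other point of $I$, \eqref{cutoff} gives
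\[
\big|\chi_{\delta_j}(|z_j(\tau)|)-\chi_{\delta_j}(\mu_j)\big|\leq C\delta_j\,\big|\log|y_j(\tau)|\big|\longrightarrow0 .
\]
Thus \eqref{claim} holds with $\theta=\lim\chi_{\delta_j}(\mu_j)$.

Since the $R_j$ are bounded, the convergence in \eqref{claim} also holds in $L^1$. Take Jacobi fields $Y_j$ along $\gamma_j$ with $Y_j(0)=Y_j(L_j)=0$ and $|Y_j'(0)|=1$. They subconverge in $C^1$ to a nonzero solution of $Y''+(\kappa+\theta A(t_0\pm\tau))Y=0$ that vanishes at $0$ and at $L\in(0,\ell]$. After the substitution $t=t_0\pm\tau$, this contradicts the hypothesis on \eqref{limit}.
\end{proof}

\section{The examples}\label{sec:examples}

We first assemble the results of the last two sections. Theorems \ref{sharp} and \ref{ricci} then follow by choosing the two impulses.

\begin{proposition}\label{pair}
Let $N$ be a closed $n$--manifold of constant curvature $\kappa'$, and let $0<r<\ell<\inj N$. Let $P$ and $Q$ be diagonal curvature tensors whose axial curvatures $p_i$ and $q_i$ satisfy
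\begin{equation}\label{conditions}
p_1>\ct_{\kappa'}r\qquad\text{and}\qquad p_i+q_i<2\ct_{\kappa'}(\ell/2)\quad\text{for all }i.
\end{equation}
For every $\varepsilon'>0$ there is a metric on $N$ with $\inj>\ell$ and $\conv\leq r$, which in addition has

\noindent 1. $\Ric_k\geq k\kappa'-\varepsilon'$, if $P$ and $Q$ have $\Ric_k\geq0$;

\noindent 2. $|\Ric-(n-1)\kappa'|\leq\varepsilon'$, if $P$ and $Q$ are Ricci flat.
\end{proposition}

\begin{proof}
Let $\varphi\geq0$ be smooth and supported in $(-1,0)$, with $\int\varphi=1$. Apply Proposition \ref{tube} to the family
\[
P(t)=s^{-1}\big(\varphi(t/s)\,P+\varphi(-t/s)\,Q\big).
\]
Equation \eqref{limit} splits into $m$ scalar equations of the type in Lemma \ref{ode}, with $a(t)=p_i\varphi(t)+q_i\varphi(-t)$. By \eqref{conditions}, we can fix $s$ so small that Part 1 of that lemma applies to all of these equations and Part 2 applies to the first. We also require $r+4s<\inj N$.

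Now take $\delta$ small. Parts 2 and 3 of Proposition \ref{tube} give the curvature bounds and $\inj>\ell$. By Part 1, $\alpha|_{[-r,0]}$ is a geodesic of $g_\delta$, and it carries a Jacobi field $J=yE_1$ with $J(-r)=0$ and $\langle J'(0),J(0)\rangle<0$. Part 2 of Lemma \ref{balls} gives $\conv\leq r$.
\end{proof}

\subsection{Intermediate Ricci curvature}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\rho<r<c$. Then $\ct_\kappa r<2k\ct_\kappa(c/2)$. Choose $\kappa'>\kappa$ so close to $\kappa$ that this inequality persists, that $c<\pi/\sqrt{\kappa'}$ if $\kappa\geq0$, and that $\kappa'<0$ if $\kappa=-1$.

Let $N$ be closed, with constant curvature $\kappa'$ and $\inj N>c$. If $\kappa'>0$, take the sphere. If $\kappa'<0$, take a suitable finite cover of a closed manifold of curvature $\kappa'$; one exists because the fundamental group is residually finite.

Pick $b>0$ and $\eta>0$ with
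\[
\ct_{\kappa'}r<kb\qquad\text{and}\qquad b+2\eta<2\ct_{\kappa'}(c/2),
\]
and set
\begin{align*}
(p_1,\dots,p_m)&=(kb,\,0,\dots,0)+(\eta,\dots,\eta),\\
(q_1,\dots,q_m)&=(-(k-1)b,\,b,\dots,b)+(\eta,\dots,\eta).
\end{align*}
In each list, the sum of any $k$ entries is positive. Lemma \ref{alg} realizes the lists as the axial curvatures of diagonal tensors $P$ and $Q$ with $\Ric_k>0$. Since $p_1>kb$ and $p_i+q_i=b+2\eta$, the conditions \eqref{conditions} hold with $\ell=c$. Proposition \ref{pair}, with $\varepsilon'<k(\kappa'-\kappa)$, gives the metric.
\end{proof}

\subsection{Ricci curvature}
When $k=n-1\geq2$, a traceless list of axial curvatures and its negative both satisfy the curvature bound. So the second impulse can cancel the first, however large the first may be.

\begin{proof}[Proof of Theorem \ref{ricci}]
Assume that $\varepsilon<1$, and set $r=\varepsilon$ and $\ell=\pi-\varepsilon$. Choose $\kappa'>1$ with $\ell<\pi/\sqrt{\kappa'}$ and $(n-1)(\kappa'-1)<\varepsilon/2$. Let $N$ be the sphere of curvature $\kappa'$, and let $\varepsilon'=(n-1)(\kappa'-1)$. Pick $b>\ct_{\kappa'}r$, and set
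\[
(p_1,\dots,p_m)=(b,-b,0,\dots,0),\qquad q_i=-p_i.
\]
Since $\ct_{\kappa'}(\ell/2)>0$, the conditions \eqref{conditions} hold.

If $n\geq4$, Part 2 of Lemma \ref{alg} realizes both lists by Ricci flat tensors. Proposition \ref{pair} then gives a metric with $\inj>\pi-\varepsilon$, $\conv\leq\varepsilon$, and $n-1\leq\Ric\leq n-1+\varepsilon$.

If $n=3$, add a number $\eta$ with $0<\eta<\ct_{\kappa'}(\ell/2)$ to every entry of both lists. The conditions \eqref{conditions} still hold. Part 1 of Lemma \ref{alg}, with $k=2$, realizes the new lists by tensors of positive Ricci curvature. Proposition \ref{pair} gives a metric with $\inj>\pi-\varepsilon$, $\conv\leq\varepsilon$, and $\Ric\geq2$.
\end{proof}

\end{document}
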